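\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\frontier}{\textsc{Frontier}}
\newcommand{\E}{\mathbb{E}}

\title{Blockchain Mining Games by Counting Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give short proofs of the theorems of Kiayias, Koutsoupias,
  Kyropoulou and Tselekounis that honest mining is a Nash equilibrium
  when no miner is too large. The original proofs analyze the potential
  function of an optimal strategy. We take an arbitrary strategy and
  count its blocks, using one fact: a block left outside the longest
  chain is unlikely to enter it. When blocks must be released
  immediately, the proof compares one equation with one inequality, and
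  it raises the bound on a miner's computational power from $0.361$ to
  $(3-\sqrt5)/2\approx0.382$. When blocks may be withheld, three linear
  inequalities give the known bound of about $0.308$, and a fourth
  raises it to $0.318$. The arguments apply directly to arbitrary block
  trees and need no computer.
\end{abstract}

\section{Introduction}

Bitcoin \cite{Nak} relies on self-interested miners to maintain its
ledger, so it matters whether they can profit by breaking its rules.
Kiayias, Koutsoupias, Kyropoulou and Tselekounis \cite{KKKT} posed this
question in two stochastic games. In the \emph{immediate-release} game a
miner chooses where to mine. In the \emph{strategic-release} game he also
chooses when to publish. They proved that in both games a small enough
miner gains nothing by deviating. In this work we derive their theorems
from a direct count, without studying optimal strategies at all.

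\subsection{The blockchain protocol}

The ledger is a path in a growing tree of blocks. Each miner tries to
attach a new block to the tree, and succeeds at a rate proportional to
his computational power. Only blocks on the longest path are rewarded.
The protocol asks miners to extend that path and to publish at once, a
strategy called \frontier. Since the difficulty of mining is adjusted to
keep the ledger growing at a fixed rate, a miner's income is measured by
his \emph{share} of the rewarded blocks. He may therefore profit from
displacing the blocks of others, even if he loses some of his own.

\subsection{Our results}

Let $h_0$ and $\hat h_0$ be the thresholds of computational power up to
which \frontier\ is a best response to \frontier\ in the two games.
\begin{itemize}
\item For immediate release we prove $h_0\ge(3-\sqrt5)/2\approx0.382$
  (Theorem~\ref{thm:immediate}). This contains Theorem~1 of \cite{KKKT},
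  whose constant is approximately $0.361$. For completeness we also
  verify their upper bound $h_0\le0.455$ (Theorem~\ref{thm:upper}).
\item For strategic release we prove Theorem~3 of \cite{KKKT}: $\hat h_0$
  is at least the smallest root of $p^3-6p^2+5p-1$, approximately $0.308$
  (Theorem~\ref{thm:strategic}). One more paragraph gives
  $\hat h_0\ge0.318$ (Proposition~\ref{prop:better}).
\end{itemize}

The idea is as follows. Let the deviating miner have power $p$, and put
$q=1-p$. In expectation, a phase spent at the frontier earns him at most
$p$ blocks and lengthens the chain by $1$. A phase spent behind the
frontier earns him at most $p\cdot p/q$ blocks, because the new block has
to win a race, and it lengthens the chain by $q$. If $p\le q^2$, neither
choice pays more than $p$ per level. This settles the immediate-release
game. To handle withholding we count two more things: the phases in which
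the miner is ahead, and the times he is caught up.

\paragraph{Open problems:} Our constants are not tight. Numerical work
puts $h_0$ near $0.42$ \cite{KKKT} and $\hat h_0$ near $0.3294$
\cite{GPM,Lee}. We do not know how close a comparably short argument can
come to these values.

\subsection{Related work}

The closest work is \cite{KKKT}. For immediate release, its authors
reduce the game to two competing branches and introduce the potential of
an optimal strategy. A sequence of six lemmas, including a simulation
argument and estimates at several particular states, then shows that this
strategy never mines from behind. For strategic release they extend the
potential to new states, check its recurrence, and finish with a triple
induction. From this machinery we keep only the gambler's ruin estimate,
which is their Lemma~1 and goes back to \cite{Nak}; we prove the form we
need. The difference is that we apply it to each block separately and add
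up the results. The strategy in our upper bound is theirs, with a simpler
restart.

That withholding can be profitable was shown in \cite{ES}, by following
the miner's lead as a random walk. We track the same quantity. In
\cite{SSZ} the best response is approximated through finite Markov
decision processes; the boundary estimate used there is corrected in
\cite{Lee}. In \cite{SNS} the threshold for a more general game with
withholding is located almost exactly, through a reduction to canonical
strategies and linear programming certificates evaluated in exact
arithmetic. For strategic release these computer-assisted methods give
sharper constants than ours. The potential method is extended to another
payment scheme in \cite{KLSO}. The constant $0.308$ is obtained for a
proof-of-stake game in \cite{FW}, after reductions that restrict the form
of an optimal strategy.

Counting blocks is itself an old idea. Matching each displaced block with
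a block of the deviating miner bounds his share by $p/(1-p)$
\cite{GKL,SSZ}, but this exceeds his fair share $p$. A count of expected
wins shows that honest mining is optimal if orphaned blocks are included
in the difficulty adjustment \cite{GPM}. Our count needs no change to the
payments, because it discounts each block by its chance of surviving.

\section{The Mining Game and its Two Variants}

We recall the games of \cite{KKKT}. There are $n$ miners, with
computational powers $p_1,\ldots,p_n$ that sum to $1$. They grow a rooted
tree of blocks, starting from the root alone. The \emph{level} of a block
is its distance from the root. In each \emph{phase} every miner chooses a
block to mine, either a released block or one of his own. Then a winner
is drawn, miner $i$ with probability $p_i$ independently of everything
before, and he attaches a new block to the block he chose.
\begin{description}
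\item[Immediate release.] The new block is released at once.
\item[Strategic release.] A miner may keep his blocks and release them at
  the end of any phase. Blocks are released one at a time, parents before
  children.
\end{description}

\begin{definition}[Main chain and \frontier]
  The \emph{tip} is the deepest released block; if there are several, it
  is the one released first. The \emph{main chain} is the path from the
  root to the tip, and $h$ denotes its current length. A miner plays
  \frontier\ if he always mines the tip and releases his blocks at once.
\end{definition}

Thus, as in \cite{KKKT}, honest miners leave their branch only for a
strictly longer one. To test for an equilibrium, let all miners but one
play \frontier. The remaining one is Miner~1, with power $p$. His
strategy is arbitrary: it may be randomized and may depend on the whole
history. The others all mine the same block, so we merge them into
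Miner~2. Throughout,
\[
  q=1-p,\qquad r=p/q .
\]

\begin{definition}[Gain]
  Stop the game as soon as $h=k$, and call the main chain at that moment
  the \emph{final chain}. Let $g_k$ be the expected number of blocks of
  Miner~1 on it. His utility is his long-run gain per level,
  $g^*=\limsup_{k\to\infty}g_k/k$.
\end{definition}

If Miner~1 also plays \frontier, then $g_k=pk$. So \frontier\ is a best
response provided that every strategy satisfies $g_k\le pk$ for all $k$,
and this is what we prove. It also covers the games truncated at depth
$d$, in which a block is paid, and its rivals are discarded, once the
main chain extends $d$ levels beyond it. Truncation only removes options
from Miner~1, and the delay in payment changes his gain by at most $d$.

Fix $k$ and a strategy of Miner~1. All counts below refer to the stopped
game. Their expectations are finite: $h$ never decreases and each win of
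Miner~2 raises it by one, so the expected number of phases is at most
$k/q$. We use the following rule without further comment. \emph{If
membership in a class of phases is decided before the winner is drawn,
and the class has expected size $N$, then in expectation Miner~1 wins
$pN$ of these phases and Miner~2 wins $qN$.} Indeed, the event that phase
$t$ is played and belongs to the class is independent of the winner of
phase $t$, and we can sum over $t$.

\section{The Immediate-Release Game}

\subsection{\frontier\ is a NE when \boldmath$p\le(3-\sqrt5)/2$}

\begin{theorem}\label{thm:immediate}
  If no miner has power greater than $(3-\sqrt5)/2\approx0.382$, then
  \frontier\ is a Nash equilibrium of the immediate-release game.
\end{theorem}

We need one lemma, which holds in both games. It rests on the classical
gambler's ruin formula \cite[Chapter~XIV]{Fel}: a walk from $0$ whose
independent steps are $+1$ with probability $p<1/2$ and $-1$ otherwise
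ever reaches $+1$ with probability $p/q$.

\begin{lemma}\label{lem:race}
  Let $p<1/2$. Suppose that at some moment $S$ is a set of leaves that
  lie off the main chain, at levels at most $h$. Given the history so
  far, the probability that some block of $S$ ever joins the main chain
  is at most $r$.
\end{lemma}

\begin{proof}
  Let $j$ be the present value of $h$. Consider the first release that
  puts a block of $S$ on the main chain. It is made by Miner~1. Say that
  between now and then Miner~1 wins $a$ phases and Miner~2 wins $b$. In
  that time Miner~2 creates no descendant of a block of $S$, so the new
  tip has level at most $j+a$. The tip it replaces has level at least
  $j+b$. Hence $a>b$. The probability that Miner~1 ever gets ahead in the
  count of future wins is at most $r$, by gambler's ruin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immediate}]
  Let $X$ be the expected number of phases in which Miner~1 mines a
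  deepest block of the tree, and $Y$ the expected number of the other
  phases. A phase of the first kind raises $h$ by one whoever wins. A
  phase of the second kind does so exactly when Miner~2 wins. Therefore
  \[
    k=X+qY .
  \]
  In expectation Miner~1 creates $pX$ blocks in phases of the first kind
  and $pY$ in phases of the second kind. Each of the latter starts as a
  leaf off the main chain at level at most $h$. By Lemma~\ref{lem:race},
  \[
    g_k\le pX+r\cdot pY=p\,(X+rY).
  \]
  So $g_k\le pk$ whenever $r\le q$. This condition says $p\le(1-p)^2$,
  that is, $p\le(3-\sqrt5)/2$.
\end{proof}

\subsection{Upper bound}

The next theorem is not used elsewhere. We include it to complete the
proof of the bounds on $h_0$.

\begin{theorem}\label{thm:upper}
  If $0.455\le p<1$, then \frontier\ is not a best response of Miner~1
  (for any depth $3\le d\le\infty$).
\end{theorem}

\begin{proof}
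  Miner~1 plays in rounds. In each round he starts his own branch at the
  current tip, extends it, and releases every block at once. The round
  ends when his branch is longer than that of Miner~2, or when he gives
  up. He gives up if Miner~2 wins the first two phases, or three phases
  in all. Let $A$ and $B$ be the numbers of blocks that the round leaves
  on the main chain for Miners~1 and~2. There are six outcomes:
  \[
    \begin{array}{l|cccccc}
      \text{winners} & 1 & 22 & 211 & 2122 & 21211 & 21212\\ \hline
      \text{probability} & p & q^2 & p^2q & pq^3 & p^3q^2 & p^2q^3\\
      (A,B) & (1,0) & (0,2) & (2,0) & (0,3) & (3,0) & (0,3)
    \end{array}
  \]
  They give $\E[qA-pB]=pq\,\bigl(1-q^2(2+3p)\bigr)$. The function
  $q^2(2+3p)$ has derivative $-q(1+9p)<0$ and equals $0.9994\ldots$ at
  $p=0.455$, so this expectation is positive. The rounds are independent
  and identically distributed, and the law of large numbers gives
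  $g^*=\E[A]/\E[A+B]>p$.
\end{proof}

\section{The Strategic-Release Game}

The tree may now be taller than the main chain. The \emph{lead}
$\ell\ge0$ is the height of the whole tree, unreleased blocks included,
minus $h$. A \emph{tie} is a phase that begins with $\ell=1$ and is won
by Miner~2. A miner \emph{opens} a level if he creates its first block.
We use the following expected counts:
\begin{center}
\begin{tabular}{ll}
  $X$ & phases in which Miner~1 mines a deepest block of the whole tree,\\
  $Y$ & all other phases,\\
  $Z$ & phases, of either kind, that begin with $\ell\ge1$,\\
  $T$ & ties,\\
  $L$ & levels among $1,\ldots,k$ that Miner~1 opens.
\end{tabular}
\end{center}

\subsection{\frontier\ is a NE when \boldmath$p\le\hat p\approx0.308$}

\begin{theorem}\label{thm:strategic}
  Let $\hat p=0.3079\ldots$ be the smallest root of $p^3-6p^2+5p-1$. If
  no miner has power greater than $\hat p$, then \frontier\ is a Nash
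  equilibrium of the strategic-release game.
\end{theorem}

We assume $p<1/2$ and prove three inequalities. The first says that
Miner~1 can open more than his share of the levels only by holding a
lead.

\begin{lemma}\label{lem:open}
  $L\le pk+pq\,(Z-Y)$.
\end{lemma}

\begin{proof}
  Miner~1 opens a level only by winning a phase in which he mines a
  deepest block, so $L\le pX$. Miner~2 opens a level exactly when he wins
  a phase that begins with $\ell=0$, and that level is at most $k$. So
  $k-L=q(X+Y-Z)$. Now $L-pk=qL-p(k-L)\le pq\,(Z-Y)$.
\end{proof}

The second says that holding a lead produces ties.

\begin{lemma}\label{lem:ties}
  $T\ge(q-p)\,Z$.
\end{lemma}

\begin{proof}
  The integer $\max(\ell-1,0)$ starts at $0$ and is never negative. It
  can rise only when Miner~1 wins a phase that begins with $\ell\ge1$,
  and then by one. It falls whenever Miner~2 wins such a phase, unless
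  the phase is a tie. There are no more falls than rises, so
  $qZ-T\le pZ$.
\end{proof}

The third says that ties cost blocks.

\begin{lemma}\label{lem:gain}
  $g_k\le L-(1-r)\,T+prY$.
\end{lemma}

\begin{proof}
  Call a block of Miner~1 \emph{late} if its level is at most $h$ when it
  is created, and \emph{early} otherwise. Late blocks arise only in the
  phases counted by $Y$. By Lemma~\ref{lem:race}, the expected number of
  them that ever join the main chain is at most $prY$.

  Miner~2 never has a block at a level greater than $h$, so every early
  block lies on a level opened by Miner~1. Each such level up to $k$
  gives the final chain at most one early block. A tie puts a block of
  Miner~2 on one of these levels, say $j$, and different ties involve
  different levels. Just after that block is released, the tree has
  height $h=j$. So all early blocks of level $j$ already exist, and they
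  are leaves off the main chain. By Lemma~\ref{lem:race}, with
  conditional probability at least $1-r$ the final chain contains none of
  them. The expected number of early blocks on the final chain is
  therefore at most $L-(1-r)T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strategic}]
  Since $1-r=(q-p)/q$, the three lemmas give
  \[
    g_k-pk\;\le\;p\,(r-q)\,Y+\frac{pq^2-(q-p)^2}{q}\,Z .
  \]
  For $p\le\hat p$ we have $r\le q$ and
  $pq^2-(q-p)^2=p^3-6p^2+5p-1\le0$. Hence $g_k\le pk$.
\end{proof}

\subsection{A slightly better bound}

At $p=\hat p$ the coefficient of $Y$ above is strictly negative. We can
use this slack to improve the constant.

\begin{proposition}\label{prop:better}
  Theorem~\ref{thm:strategic} holds with $0.318$ in place of $\hat p$.
\end{proposition}

\begin{proof}
  Call a tie \emph{recovered} if the final chain has an early block at
  its level, and let $R$ be the expected number of recovered ties. The
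  proof of Lemma~\ref{lem:gain} shows that $g_k\le L-T+R+prY$ and
  $R\le rT$. We claim that also
  \[
    R\le pT+prY .
  \]
  Every recovered tie is followed by another phase. The term $pT$
  accounts for the ties after which Miner~1 wins that phase. Suppose
  instead that Miner~2 wins the phase after a tie at level $j$. Then
  $h=j+1$, and the early blocks of level $j$ are still leaves off the
  main chain. When one of them first joins the main chain, it does so
  together with a child created by Miner~1, and this child is late.
  Different ties give children on different levels, and in expectation at
  most $prY$ late blocks ever join the main chain. This proves the claim.

  Average the two bounds on $R$ with weights $0.55$ and $0.45$, and apply
  Lemma~\ref{lem:open}:
  \[
    g_k-pk\le p\,(1.45\,r-q)\,Y+pqZ-(1-0.55\,r-0.45\,p)\,T .
  \]
  For $p\le0.318$ we have $r<0.467$, so $1.45\,r<0.682\le q$ and
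  $1-0.55\,r-0.45\,p>0.6$. Also $pq<0.217$, and Lemma~\ref{lem:ties}
  gives $T\ge0.364\,Z$. Thus $g_k-pk\le(0.217-0.6\cdot0.364)\,Z\le0$.
\end{proof}

\end{document}
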